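\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\oS}{\overline{S}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The homeomorphism theorem for sums of translates]{Necessary and sufficient conditions in the homeomorphism theorem for sums of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

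\begin{abstract}
Let $m_0,\dots,m_n$ be the suprema of $J(t)+\sum_{r=1}^nK_r(t-y_r)$ on the intervals into which the nodes $y_1<\dots<y_n$ divide $[0,1]$. Farkas, Nagy and R\'ev\'esz proved that, for every field $J$, the differences $m_j-m_{j-1}$ define a homeomorphism onto $\RR^n$ if the kernels $K_r$ are concave, singular, and satisfy a quantitative monotonicity condition. We determine exactly which continuous kernels have this property: they must be singular and satisfy a determinant condition of Haar type, and they need not be concave. For concave kernels we make the condition explicit, and we prove a sharp global stability estimate that requires no singularity. We also characterize the fields that work for all singular concave kernels, and those that work for periodic kernels. Finally, we obtain an $L^p$ version and prove the nonsingular intertwining conjecture of the same authors.
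\end{abstract}

\maketitle

\section{Introduction}

Consider a sum of translates $F(\yy,t)=J(t)+\sum_{r=1}^nK_r(t-y_r)$ on $[0,1]$, and let $m_j(\yy)$ be its supremum on $[y_j,y_{j+1}]$, where $y_0=0$ and $y_{n+1}=1$. We give necessary and sufficient conditions for
\[
\Phi:\yy\mapsto(m_1-m_0,\dots,m_n-m_{n-1})
\]
to be a homeomorphism from the set $Y$ of node systems with finite $m_0,\dots,m_n$ onto $\RR^n$. For multiples of one concave kernel the answer is as follows.

\begin{theorem}\label{thm:intro}
Let $K:[-1,1]\to\RR\cup\{-\infty\}$ be continuous, and real valued and concave on $(-1,0)$ and on $(0,1)$. Let $K_r=\nu_rK$ with $\nu_1,\dots,\nu_n>0$. Then $\Phi:Y\to\RR^n$ is a homeomorphism for every field $J$ if and only if $K(0)=-\infty$ and $K(t)-K(t-1)$ is strictly increasing on $(0,1)$.
\end{theorem}

The main result, Theorem \ref{thm:main}, answers the same question for arbitrary continuous kernels, which need not be proportional or concave.

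\medskip
A homeomorphism theorem for differences of interval maxima is central to the work of de Boor and Pinkus \cite{dBP} on optimal Lagrange interpolation. Sums of translates were introduced by Fenton \cite{Fenton}, and Farkas, Nagy and R\'ev\'esz \cite{Torus} proved a homeomorphism theorem for them on the torus, for smooth kernels. The closest earlier work is their paper \cite{FNR}, which we cite with the numbering of its arXiv version. Its main result, Theorem 2.1, says that $\Phi$ is a locally bi-Lipschitz homeomorphism for every field if the kernels are concave and singular and satisfy, with some $c>0$,
\begin{equation}\label{PM}\tag{PM$_c$}
K_r'(t)-K_r'(t-1)\ge c\quad\text{for almost all }t\in(0,1).
\end{equation}
Theorems 7.1 and 7.5 there allow $c=0$ for strictly concave kernels, provided the field has a singularity or a cusp at an endpoint. Later versions, by Nagy and R\'ev\'esz \cite{NR} for the weighted torus and by Nikiforova \cite{Nik} for the real line, are obtained by reduction to \cite{FNR}. All these theorems on sums of translates give sufficient conditions, and all assume concavity.

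\medskip
Besides the general criterion and its explicit form for concave kernels (Theorem \ref{thm:concave}), we prove the following. Under \eqref{PM} the inverse of $\Phi$ is \emph{globally} Lipschitz, with constant $1/c$ in the $\ell^1$ norm, whether or not the kernels are singular (Theorem \ref{thm:stab}). The endpoint conditions of \cite{FNR} can be replaced by one inequality between the slopes of $J$ at $0$ and $1$, which is also necessary for differentiable periodic kernels when $n\ge2$ (Theorem \ref{thm:periodic}). Monotonicity of the kernels can be dropped altogether precisely when the field is strictly concave (Theorem \ref{thm:field}). In the last section we treat $L^p$ norms and prove the intertwining conjecture of \cite{Inter}, which was known for $n\le3$.

In the newly covered cases $\Phi$ need not be locally bi-Lipschitz (Example \ref{ex:periodic}). Apart from the periodic case, we do not give a criterion for one individual pair of kernel system and field.

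\medskip
From \cite{FNR} we take the passage from local to global by properness and connectedness, and the diagonal dominance observed in Lemma 6.4 there. The differentiation of the $m_j$ and Clarke's inverse function theorem are replaced by a mean value lemma, which reduces an arbitrary field to one supported on $n+1$ points. For such a field $\Phi$ is a sum of $n$ curves, and the Borsuk--Ulam theorem decides when such a sum is injective. The summation over the nodes moving in one direction, used in Section \ref{sec:concave}, is familiar from diagonally dominant matrices and their nonlinear analogues \cite{Taussky,Rheinboldt,BGH}.

\section{Setting and main results}

Put $\uR=\RR\cup\{-\infty\}$. A \emph{kernel} is a continuous function $K:[-1,1]\to\uR$ that is real valued on $(-1,0)\cup(0,1)$. It is \emph{singular} if $K(0)=-\infty$, and \emph{(strictly) concave} if it is so on both $(-1,0)$ and $(0,1)$. Thus the kernel functions of \cite{FNR} are our concave kernels.

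Fix $n\ge1$. As in \cite{FNR}, a \emph{field} is a function $J:[0,1]\to\uR$, bounded above, for which $E:=\{J>-\infty\}$ has more than $n$ points when $0$ and $1$ are counted with weight $1/2$. We write $J^*$ for the least upper semicontinuous majorant of $J$; it is again a field.

Let $S=\{\yy\in\RR^n:0<y_1<\dots<y_n<1\}$. For kernels $K_1,\dots,K_n$ and $\yy\in\oS$ put $y_0=0$, $y_{n+1}=1$ and
\begin{gather*}
f(\yy,t)=\sum_{r=1}^nK_r(t-y_r),\qquad F(\yy,t)=J(t)+f(\yy,t),\\
I_j(\yy)=[y_j,y_{j+1}],\qquad m_j(\yy)=\sup_{t\in I_j(\yy)}F(\yy,t)\qquad(j=0,\dots,n).
\end{gather*}
The \emph{difference function} $\Phi=(\Phi_1,\dots,\Phi_n)$, $\Phi_j=m_j-m_{j-1}$, is defined on
\[
\tY=\{\yy\in\oS: m_j(\yy)>-\infty\text{ for }j=0,\dots,n\}.
\]
The \emph{regularity set} is $Y=\tY\cap S$. Whenever two node systems $\xx,\yy$ are under discussion, we write
\[
g_r(t)=K_r(t-x_r)-K_r(t-y_r),\qquad g=g_1+\dots+g_n,
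\]
with $g_r=0$ if $x_r=y_r$. So $g=F(\xx,\cdot)-F(\yy,\cdot)$ wherever both terms are finite.

\begin{theorem}\label{thm:main}
For arbitrary kernels $K_1,\dots,K_n$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every field, $\Phi:Y\to\RR^n$ is a homeomorphism.
\item All the kernels are singular, and
\begin{equation}\label{H}\tag{H}
\det\bigl(1,\;g_1(t_j),\;\dots,\;g_n(t_j)\bigr)_{j=0}^n\ne0
\end{equation}
whenever $0\le t_0<x_1<y_1<t_1<\dots<t_{n-1}<x_n<y_n<t_n\le1$.
\end{enumerate}
\end{theorem}

In particular, property (i) is preserved if the kernels are multiplied by arbitrary positive constants $\nu_r$.

To make \eqref{H} explicit for concave kernels, put
\[
D_r(s)=K_r(1-s)-K_r(-s)\qquad(0<s<1).
\]
A concave kernel $K_r$ satisfies \eqref{PM} exactly when $D_r(s)+cs$ is nonincreasing.

\begin{definition}
Concave kernels $K_1,\dots,K_n$ form a \emph{flat} system if there are a nonempty set $A\subseteq\{1,\dots,n\}$ and points $0=t_0<s_1<t_1<\dots<s_n<t_n=1$ such that, for every $r\in A$, the function $D_r$ is constant near $s_r$, and $K_r$ is affine on a neighbourhood of $[t_{j-1}-s_r,\,t_j-s_r]$ for all $j\in\{1,\dots,n\}\setminus A$.
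\end{definition}

\begin{theorem}\label{thm:concave}
Concave kernels have property {\rm(i)} if and only if they are singular, satisfy {\rm(PM$_0$)}, and do not form a flat system.
\end{theorem}

If all $D_r$ are strictly decreasing, the system is not flat. If the kernels are proportional and $D_1$ is constant on an interval, the system is flat, with $A=\{1,\dots,n\}$. This gives Theorem \ref{thm:intro}. For strictly concave kernels only $A=\{1,\dots,n\}$ can occur, so flatness just means that for some $\mathbf s\in S$ each $D_r$ is constant near $s_r$.

\begin{theorem}\label{thm:stab}
Let $K_1,\dots,K_n$ be concave kernels, singular or not.
\begin{enumerate}[\rm(a)]
\item If they satisfy {\rm(PM$_0$)}, then for every field and all $\xx,\yy\in\tY$
\begin{equation}\label{eq:stab}
\|\Phi(\xx)-\Phi(\yy)\|_1\ge\sum_{r=1}^n|D_r(x_r)-D_r(y_r)|.
\end{equation}
In particular, \eqref{PM} implies $\|\Phi(\xx)-\Phi(\yy)\|_1\ge c\|\xx-\yy\|_1$.
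\item If they are singular and satisfy {\rm(PM$_0$)}, then for any $0<x_1<y_1<\dots<x_n<y_n<1$ there is a field giving equality in \eqref{eq:stab}.
\item If they are singular and $c>0$, then $\|\Phi(\xx)-\Phi(\yy)\|_1\ge c\|\xx-\yy\|_1$ holds for all fields and all $\xx,\yy\in Y$ if and only if every kernel satisfies \eqref{PM}.
\end{enumerate}
\end{theorem}

In (a) we set $D_r(0)$ and $D_r(1)$ equal to the limits, which will be seen to be finite whenever they occur. Part (c) shows that the hypothesis of \cite[Theorem 2.1]{FNR} is the exact condition for uniform stability of the nodes. Since $\Phi$ is locally Lipschitz for singular concave kernels \cite[Proposition 5.1]{FNR}, our results contain that theorem in full.

\section{Basic properties}

For $\bt=(t_0,\dots,t_n)$ with $0\le t_0<\dots<t_n\le1$ let $B_\bt=\prod_{r=1}^n(t_{r-1},t_r)\subseteq S$. The next proposition is essentially in \cite[Sections 3 and 4]{FNR}. We give a short proof that does not use concavity.

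\begin{proposition}\label{prop:basic}
Let the kernels be singular and let $J$ be a field.
\begin{enumerate}[\rm(a)]
\item Each $m_j:\oS\to\uR$ is continuous, and is unchanged if $J$ is replaced by $J^*$.
\item $\tY=Y$ is the union of the boxes $B_\bt$ with $t_0,\dots,t_n\in E$. It is nonempty, open and pathwise connected.
\item If $\Phi$ is locally injective on $Y$, then it is a homeomorphism onto $\RR^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $e^{f(\yy,t)}$ is continuous and vanishes when $t$ is a node. Hence
\[
G_j(\yy,t):=e^{f(\yy,t)}\mathbf 1_{I_j(\yy)}(t)
\]
is uniformly continuous on $\oS\times[0,1]$. Both claims follow from $e^{m_j(\yy)}=\sup_te^{J(t)}G_j(\yy,t)$.

(b) If $\yy\in\tY$, each $I_j(\yy)$ contains a point $t_j\in E$ that is not a node, so $\yy\in B_\bt$. The converse is clear. If $\xx\in B_\bt$ and $\yy\in B_{\bt'}$, then the coordinatewise maximum $\xx\vee\yy$ lies in $B_{\bt\vee\bt'}$. It therefore suffices to join points $\xx\le\zz$ of $Y$. Move $x_n$ to $z_n$, then $x_{n-1}$ to $z_{n-1}$, and so on. While the $r$th node moves, the $j$th interval contains $I_j(\xx)$ for $j<r$ and $I_j(\zz)$ for $j\ge r$. So the path stays in $Y$.

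(c) First, $F(\yy,\cdot)\not\equiv-\infty$ for every $\yy\in\oS$. Indeed, if all points of $E\cap(0,1)$ are nodes, then there are exactly $n$ of them and all nodes are interior. Then $E$ contains an endpoint, and $F(\yy,\cdot)$ is finite there.

By (a), there is thus a constant $C$ with $\max_jm_j\ge-C$ on $\oS$. The set where $\|\Phi\|_1\le R$ lies in $\{\yy\in\oS:\min_jm_j(\yy)\ge-C-R\}$, which is a compact subset of $Y$. So $\Phi$ is proper. By invariance of domain it is a local homeomorphism. Finally, a proper local homeomorphism between pathwise connected Hausdorff spaces, with simply connected target, is a homeomorphism \cite[Theorem 2]{Ho}.
\end{proof}

For singular kernels we may therefore assume that $J$ is upper semicontinuous. For $\yy\in Y$ each $m_j(\yy)$ is then attained, at a point that is not a node.

\section{The determinant criterion}

Define $\Psi_\bt:B_\bt\to\RR^n$ by
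\[
\Psi_\bt(\yy)=\bigl(f(\yy,t_j)-f(\yy,t_{j-1})\bigr)_{j=1}^n.
\]
The first two lemmas show that these maps govern $\Phi$ for all fields.

\begin{lemma}\label{lem:point}
If $\xx,\yy\in B_\bt$, there is a field for which $\xx,\yy\in Y$ and $\Phi=\Psi_\bt$ at $\xx$ and at $\yy$.
\end{lemma}

\begin{proof}
Put $J(t_j)=0$ for all $j$. Put $J(\tau)=-M$ at one further point $\tau\in(0,1)$, so that $E$ is large enough, and $J=-\infty$ elsewhere. For large $M$ we have $m_j=f(\cdot,t_j)$ at $\xx$ and at $\yy$.
\end{proof}

\begin{lemma}[Mean value lemma]\label{lem:mv}
Let the kernels be singular and $J$ a field. Let $\xx,\yy\in Y$ satisfy $\max(x_j,y_j)<\min(x_{j+1},y_{j+1})$ for $j=0,\dots,n$. Then there is $\bt$ such that $\xx,\yy\in B_\bt$ and
\[
\Phi(\xx)-\Phi(\yy)=\Psi_\bt(\xx)-\Psi_\bt(\yy).
\]
\end{lemma}

\begin{proof}
Assume that $J$ is upper semicontinuous. Let $O_j$ be the interval $I_j(\xx)\cap I_j(\yy)$ with the nodes of $\xx$ and $\yy$ removed. On $O_j$ the function $g$ is finite and continuous. It suffices to find $t_j\in O_j$ with $g(t_j)=d:=m_j(\xx)-m_j(\yy)$.

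Suppose there is none. By symmetry we may assume $g>d$ on $O_j$. If $x_j>y_j$, then $g_j\to-\infty$ at the left endpoint $x_j$ of $O_j$, while the other $g_r$ stay bounded there. This is impossible, so $x_j\le y_j$. Likewise $x_{j+1}\ge y_{j+1}$. Thus $O_j$ is $I_j(\yy)$ with its nodes removed, and it contains a point $u$ with $F(\yy,u)=m_j(\yy)$. But then
\[
m_j(\xx)\ge F(\xx,u)=m_j(\yy)+g(u)>m_j(\yy)+d=m_j(\xx).\qedhere
\]
\end{proof}

We shall use the mountain climbing theorem \cite{Whittaker} in the following form. Let $p,q:[0,1]\to[0,1]$ be continuous and piecewise linear, without horizontal pieces, and let both fix $0$ and $1$. Then there are continuous $\varphi,\psi:[0,1]\to[0,1]$, fixing $0$ and $1$, with $p\circ\varphi=q\circ\psi$.

\begin{lemma}[Chord lemma]\label{lem:chord}
Let $\gamma_r:U_r\to\RR^n$, $r=1,\dots,n$, be continuous maps on open intervals. Then $\Psi(\yy)=\sum_r\gamma_r(y_r)$ is injective on $\prod_rU_r$ if and only if the $n$ chords $\gamma_r(x_r)-\gamma_r(y_r)$ are linearly independent for every choice of $x_r<y_r$ in $U_r$.
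\end{lemma}

\begin{proof}
If $\Psi(\xx)=\Psi(\yy)$ with $\xx\ne\yy$, then the chords with $x_r\ne y_r$ sum to zero. Adding arbitrary chords of the remaining curves gives a dependent system.

Conversely, suppose that a unit vector $e$ is orthogonal to all the chords $\gamma_r(x_r)-\gamma_r(y_r)$, where $x_r<y_r$. Then $h_r=\langle\gamma_r,e\rangle$ satisfies $h_r(x_r)=h_r(y_r)$. We claim that there are $a_r<b_r$ in $[x_r,y_r]$ such that for every $\ve>0$ some continuous $\xi_r:[-1,1]\to[a_r,b_r]$ satisfies
\begin{equation}\label{eq:climb}
\xi_r(-1)=a_r,\qquad\xi_r(1)=b_r,\qquad|h_r(\xi_r(u))-h_r(\xi_r(-u))|\le2\ve\quad(|u|\le1).
\end{equation}

This is trivial if $h_r$ is constant on $[x_r,y_r]$. Otherwise, after changing the sign of $h_r$ if necessary, let $(a_r,b_r)$ be a component of $\{s\in[x_r,y_r]:h_r(s)>h_r(x_r)\}$. Let $s_r$ be a maximum point of $h_r$ on it. Approximate $h_r$ on $[a_r,b_r]$ within $\ve$ by a piecewise linear $\tilde h$ without horizontal pieces such that $\tilde h(a_r)=\tilde h(b_r)\le\tilde h\le\tilde h(s_r)$. The mountain climbing theorem gives paths from $a_r$ to $s_r$ and from $b_r$ to $s_r$ along which the values of $\tilde h$ agree at all times. Following the first path, and then the second backwards, gives $\xi_r$.

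Put $\xi(\mathbf u)=(\xi_1(u_1),\dots,\xi_n(u_n))$. The orthogonal projection of $\Psi(\xi(\mathbf u))-\Psi(\xi(-\mathbf u))$ onto $e^\perp\cong\RR^{n-1}$ is a continuous odd function on the boundary of $[-1,1]^n$. By the Borsuk--Ulam theorem it vanishes at some $\mathbf u$. Since $|u_r|=1$ for some $r$, \eqref{eq:climb} gives
\[
\|\xi(\mathbf u)-\xi(-\mathbf u)\|_\infty\ge\min_r(b_r-a_r),\qquad\|\Psi(\xi(\mathbf u))-\Psi(\xi(-\mathbf u))\|_2\le2n\ve.
\]
Letting $\ve\to0$ in the compact box $\prod_r[a_r,b_r]$, we obtain two distinct points with the same image under $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Psi_\bt(\yy)=\sum_r\gamma_r(y_r)$, where
\[
\gamma_r(s)=\bigl(K_r(t_j-s)-K_r(t_{j-1}-s)\bigr)_{j=1}^n\qquad(t_{r-1}<s<t_r).
\]
Subtracting consecutive rows shows that the determinant in \eqref{H} is the determinant of the chords $\gamma_r(x_r)-\gamma_r(y_r)$. By Lemma \ref{lem:chord}, condition \eqref{H} therefore says that every $\Psi_\bt$ is injective.

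Assume (ii). Any two points of a small neighbourhood of a point of $Y$ satisfy the hypothesis of Lemma \ref{lem:mv}. So $\Phi$ is locally injective, and Proposition \ref{prop:basic}(c) gives (i).

Assume (i). By Lemma \ref{lem:point} every $\Psi_\bt$ is injective, so \eqref{H} holds. Suppose that $K_k(0)$ is finite. Let $J=0$ at points $0<t_0<\dots<t_n<1$ and $J=-\infty$ elsewhere. Take $y_k=t_k$ and $y_r\in(t_{r-1},t_r)$ for $r\ne k$. Then $t_j\in I_j(\yy)$ and $F(\yy,t_j)$ is finite for all $j$, so $\yy\in Y$. If $y_k$ is increased slightly, $I_k$ contains no point of $E$. Thus $Y$ is not open in $\RR^n$. By invariance of domain it is not homeomorphic to $\RR^n$, contrary to (i).
\end{proof}

\section{Concave kernels and global stability}\label{sec:concave}

Let $K_r$ be concave and $x_r<y_r$. Then $g_r(t)$ is the increment of $K_r$ over $[t-y_r,t-x_r]$. Hence, at points where it is finite,
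\begin{equation}\label{eq:mono}
g_r\text{ is nonincreasing on }[0,x_r]\text{ and on }[y_r,1],
\end{equation}
and it is strictly decreasing there if $K_r$ is strictly concave. For any kernel we also have
\begin{equation}\label{eq:ends}
g_r(1)-g_r(0)=D_r(x_r)-D_r(y_r).
\end{equation}

\begin{lemma}\label{lem:nec}
Let the kernels be singular and $0<x_1<y_1<\dots<x_n<y_n<1$. There are $t_j\in(y_j,x_{j+1})$, $1\le j\le n-1$, with $g(t_j)=g(0)$. If \eqref{H} holds, then $g(1)>g(0)$, and every $D_r$ is nonincreasing.
\end{lemma}

\begin{proof}
The function $g$ tends to $+\infty$ at each $y_r$ and to $-\infty$ at each $x_r$, and is continuous elsewhere. This gives the points $t_j$. If $g(1)\le g(0)$, then also $g(t_n)=g(0)$ for some $t_n\in(y_n,1]$. With $t_0=0$, the columns in \eqref{H} are then dependent. So \eqref{H} and \eqref{eq:ends} give $\sum_r(D_r(x_r)-D_r(y_r))>0$. Letting $y_r\downarrow x_r$ for all $r\ne k$, we obtain $D_k(x_k)\ge D_k(y_k)$ for arbitrary $0<x_k<y_k<1$.
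\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
By Theorem \ref{thm:main} and Lemma \ref{lem:nec} we may assume that the kernels are singular and satisfy (PM$_0$). We must show that \eqref{H} fails exactly for flat systems.

For points as in \eqref{H} put $b_{jr}=g_r(t_j)-g_r(t_{j-1})$, so that the determinant equals $\det(b_{jr})_{j,r=1}^n$. By \eqref{eq:mono} and \eqref{eq:ends},
\[
b_{jr}\le0\quad(j\ne r),\qquad g_r(t_n)\ge g_r(1)\ge g_r(0)\ge g_r(t_0).
\]
In particular the column sums $g_r(t_n)-g_r(t_0)$ are nonnegative. Suppose that $\sum_rb_{jr}v_r=0$ for all $j$, with $\mathbf v\ne0$. We may assume that $A=\{r:v_r>0\}$ is nonempty. Summing over $j\in A$ gives
\[
0=\sum_{r\in A}v_r\bigl(g_r(t_n)-g_r(t_0)\bigr)+\sum_{r\in A}\sum_{j\notin A}(-b_{jr})v_r+\sum_{r\notin A}\sum_{j\in A}b_{jr}v_r.
\]
Every term is nonnegative, hence zero. So for $r\in A$ we have $g_r(t_n)=g_r(1)=g_r(0)=g_r(t_0)$, and $b_{jr}=0$ for $j\notin A$. Replacing $t_0,t_n$ by $0,1$ does not change these columns. By \eqref{eq:ends}, $D_r$ is constant on $[x_r,y_r]$. For $j\notin A$, the equality $b_{jr}=0$ says that the concave function $K_r$ has the same increment over $[t_{j-1}-y_r,t_{j-1}-x_r]$ as over its translate $[t_j-y_r,t_j-x_r]$. Hence $K_r$ is affine on $[t_{j-1}-y_r,t_j-x_r]$. The system is flat, with $s_r=(x_r+y_r)/2$.

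Conversely, for a flat system choose $x_r<s_r<y_r$ close to $s_r$. The columns $(b_{jr})_j$ with $r\in A$ vanish outside the rows in $A$, and each has sum zero. They lie in a space of dimension $|A|-1$, so \eqref{H} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(a) We first check finiteness. If $K_r$ is nonsingular, the monotonicity of $D_r$ forces $K_r(\pm1)$ to be finite, so $K_r$ is finite on $[-1,1]$. If $K_r$ is singular and $\zz\in\tY$, then $z_{r-1}<z_r<z_{r+1}$. Thus $D_r(z_r)$ is always finite, and $f(\zz,t)=-\infty$ only if $t=z_r$ for a singular $K_r$.

Let $A=\{r:x_r<y_r\}$. We prove that
\begin{equation}\label{eq:comp}
\sum_{j\in A}\bigl(\Phi_j(\xx)-\Phi_j(\yy)\bigr)\ge\sum_{r\in A}\bigl(D_r(x_r)-D_r(y_r)\bigr).
\end{equation}
Adding to this the same inequality with $\xx$ and $\yy$ interchanged gives \eqref{eq:stab}.

Assume $A\ne\emptyset$, and split $A$ into maximal blocks $\{p_i+1,\dots,q_i\}$, $i=1,\dots,N$, listed in increasing order. By maximality,
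\[
I_{p_i}(\xx)\subseteq I_{p_i}(\yy),\qquad I_{q_i}(\yy)\subseteq I_{q_i}(\xx).
\]
Take any $a_i\in I_{p_i}(\xx)$ and $b_i\in I_{q_i}(\yy)$ with $F(\xx,a_i)$ and $F(\yy,b_i)$ finite. Then $F(\yy,a_i)$ is finite too. Otherwise $a_i=y_r$ with $K_r$ singular and $r\in\{p_i,p_i+1\}$, and the first inclusion forces $a_i=x_r$, which is impossible. Likewise $F(\xx,b_i)$ is finite. The points are ordered as follows:
\[
a_i\le x_{p_i+1}<y_{q_i}\le b_i\le y_{q_i+1},\qquad y_{q_i+1}\le x_{q_i+1}\le a_{i+1}\quad(i<N).
\]
Put $\Delta_r=\sum_i\bigl(g_r(b_i)-g_r(a_i)\bigr)$.

If $r\in A$, then $[x_r,y_r]$ lies in one of the intervals $[a_i,b_i]$. So each of the gaps $[0,a_1]$, $[b_i,a_{i+1}]$, $[b_N,1]$ lies in $[0,x_r]$ or in $[y_r,1]$. By \eqref{eq:mono} the increments of $g_r$ over the gaps are nonpositive, whence
\begin{equation}\label{eq:Delta}
\Delta_r\ge g_r(1)-g_r(0)=D_r(x_r)-D_r(y_r)\ge0\qquad(r\in A).
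\end{equation}
If $r\notin A$, then $[a_i,b_i]$ lies in $[x_r,1]$ when $r\le p_i$, and in $[0,y_r]$ when $r>q_i$. There $g_r$ is nondecreasing, so $\Delta_r\ge0$. Finally,
\begin{equation}\label{eq:chain}
\begin{split}
\sum_i\bigl(m_{q_i}(\xx)+m_{p_i}(\yy)\bigr)&\ge\sum_i\bigl(F(\xx,b_i)+F(\yy,a_i)\bigr)\\
&=\sum_i\bigl(F(\xx,a_i)+F(\yy,b_i)\bigr)+\sum_{r=1}^n\Delta_r.
\end{split}
\end{equation}
Insert the lower bounds for $\Delta_r$ and take the supremum over all $a_i,b_i$. Since $\sum_{j\in A}\Phi_j=\sum_i(m_{q_i}-m_{p_i})$, this gives \eqref{eq:comp}.

(b) Take $t_0=0$, $t_n=1$, the points $t_j$ of Lemma \ref{lem:nec}, and the field of Lemma \ref{lem:point}. Then $\Phi(\xx)-\Phi(\yy)=(0,\dots,0,g(1)-g(0))$, and \eqref{eq:ends} gives equality.

(c) Sufficiency is contained in (a). Conversely, the inequality makes $\Phi$ injective for every field. By Proposition \ref{prop:basic}(c) and Theorem \ref{thm:concave}, (PM$_0$) holds. By (b),
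\[
\sum_r\bigl(D_r(x_r)-D_r(y_r)\bigr)\ge c\sum_r(y_r-x_r)
\]
for all interlacing $\xx,\yy$. Letting $y_r\downarrow x_r$ for $r\ne k$ shows that $D_k(s)+cs$ is nonincreasing.
\end{proof}

\section{The periodic case}

A kernel is \emph{periodic} if $K(t)=K(t-1)$ on $(0,1)$. A system of periodic concave kernels is flat, so some condition on the field is needed. Put
\[
\sigma_0=\limsup_{t\downarrow0}\frac{J^*(t)-J^*(0)}{t},\qquad\sigma_1=\liminf_{t\uparrow1}\frac{J^*(1)-J^*(t)}{1-t},
\]
with the convention that $\sigma_0=+\infty$ if $J^*(0)=-\infty$, and $\sigma_1=-\infty$ if $J^*(1)=-\infty$.

\begin{theorem}\label{thm:periodic}
Let the kernels be singular and strictly concave and satisfy {\rm(PM$_0$)}, and let $J$ be a field. If $\sigma_0\ge\sigma_1$, then $\Phi:Y\to\RR^n$ is a homeomorphism. If $n\ge2$ and the kernels are periodic and differentiable on $(0,1)$, the converse holds as well.
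\end{theorem}

The endpoint singularities and cusps of \cite[Theorems 7.1 and 7.5]{FNR} are instances of the extreme cases $\sigma_0=+\infty$ and $\sigma_1=-\infty$. The present condition also holds for $J\equiv0$, for all concave fields, and for all differentiable fields with $J'(0)\ge J'(1)$.

\begin{proof}
Assume $J=J^*$. Suppose that $\Phi(\xx)=\Phi(\yy)$ with $\xx\ne\yy$; we show that $\sigma_0<\sigma_1$. We may assume that $A=\{r:x_r<y_r\}$ is nonempty. In the proof of Theorem \ref{thm:stab}(a), choose $a_i,b_i$ with $F(\xx,a_i)=m_{p_i}(\xx)$ and $F(\yy,b_i)=m_{q_i}(\yy)$. Then the left side of \eqref{eq:chain} equals $\sum_i(F(\xx,a_i)+F(\yy,b_i))$. So there is equality throughout \eqref{eq:Delta} and \eqref{eq:chain}.

For $r\in A$ the function $g_r$ is strictly decreasing on the gaps, so all gaps are degenerate. But $b_i<y_{q_i+1}\le a_{i+1}$ for $i<N$, because $b_i$ is not a node of $\yy$. Hence $N=1$, $a_1=0$ and $b_1=1$, and therefore $A=\{1,\dots,n\}$. The equalities now read
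\[
g_r(0)=g_r(1)\quad(1\le r\le n),\qquad m_0(\yy)=F(\yy,0),\qquad m_n(\xx)=F(\xx,1).
\]
So $J(0)$ and $J(1)$ are finite. With $\partial_\pm$ denoting one-sided derivatives, the last two equalities give
\[
\sigma_0\le-\sum_r\partial_+K_r(-y_r),\qquad\sigma_1\ge-\sum_r\partial_-K_r(1-x_r).
\]
By strict concavity,
\[
\partial_+K_r(-y_r)>\frac{g_r(0)}{y_r-x_r}=\frac{g_r(1)}{y_r-x_r}>\partial_-K_r(1-x_r).
\]
Thus $\sigma_0<\sigma_1$. The first assertion follows from Proposition \ref{prop:basic}(c).

For the converse, let $\sigma_0<\lambda_0<\lambda_1<\sigma_1$. Then $0,1\in E$, and there is $\delta>0$ with
\[
J(t)\le J(0)+\lambda_0t,\qquad J(1-t)\le J(1)-\lambda_1t\qquad(0\le t\le\delta).
\]
Choose $0=t_0<\dots<t_n=1$ in $E$, and let $U=\{\yy\in B_\bt:y_1<\delta,\ y_n>1-\delta\}$. The function
\[
\chi(\yy)=\sum_rK_r'(-y_r)=\sum_rK_r'(1-y_r)
\]
is continuous on the convex set $U$. It tends to $-\infty$ as $y_1\downarrow0$ and to $+\infty$ as $y_n\uparrow1$, the other nodes being fixed. Hence $-\lambda_1<\chi<-\lambda_0$ on a nonempty open subset of $U$. For $\yy$ in this subset, concavity gives
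\begin{align*}
F(\yy,t)&\le F(\yy,0)+(\lambda_0+\chi(\yy))t\le F(\yy,0)&&(t\in I_0(\yy)),\\
F(\yy,t)&\le F(\yy,1)-(\lambda_1+\chi(\yy))(1-t)\le F(\yy,1)&&(t\in I_n(\yy)).
\end{align*}
By periodicity, $\sum_j\Phi_j=m_n-m_0=J(1)-J(0)$ there. So $\Phi$ is not an open map.
\end{proof}

\section{Fields that need no monotonicity}

\begin{theorem}\label{thm:field}
For a field $J$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Phi:Y\to\RR^n$ is a homeomorphism for all singular concave $K_1,\dots,K_n$.
\item The set where $J^*$ is finite is an interval, and $J^*$ is strictly concave on it.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $J=J^*$.

(ii)$\Rightarrow$(i). Let $\xx\ne\yy$ be in $Y$. We may assume that $\delta:=\max_r(y_r-x_r)$ is positive; say it is attained at $r=k$. Choose $a\in I_{k-1}(\xx)$ and $b\in I_k(\yy)$ with $F(\xx,a)=m_{k-1}(\xx)$ and $F(\yy,b)=m_k(\yy)$. Since $a<x_k<y_k<b$, we have $b-a>\delta$. Hence
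\[
J(a+\delta)+J(b-\delta)>J(a)+J(b).
\]
The choice of $\delta$ gives $a+\delta\in I_{k-1}(\yy)$ and $b-\delta\in I_k(\xx)$. Moreover, for every $r$,
\[
K_r(a+\delta-y_r)+K_r(b-\delta-x_r)\ge K_r(a-x_r)+K_r(b-y_r).
\]
For $r=k$ this is an identity. For $r\ne k$ the two arguments on the left lie in $[a-x_r,b-y_r]$ and have the same sum as its endpoints. This interval lies in $(0,1)$ if $r<k$ and in $(-1,0)$ if $r>k$, so concavity applies. Adding up,
\[
m_{k-1}(\yy)+m_k(\xx)\ge F(\yy,a+\delta)+F(\xx,b-\delta)>m_{k-1}(\xx)+m_k(\yy).
\]
Thus $\Phi_k(\xx)>\Phi_k(\yy)$, and Proposition \ref{prop:basic}(c) applies.

(i)$\Rightarrow$(ii). Put $\alpha=\inf E$ and $\beta=\sup E$. We use the singular concave kernels $L_\ve(t)=\min\{0,\log(|t|/\ve)\}$.

\emph{Step 1: $E$ is dense in $(\alpha,\beta)$.} Otherwise there are an open interval $W$ disjoint from $E$, points $t_0<\dots<t_n$ in $E$, and an index $k$ with $W\subseteq(t_{k-1},t_k)$. Take $K_k=L_\ve$ with $\ve<|W|/2$, and $\yy\in B_\bt$ with $y_k$ at the centre of $W$. Small changes of $y_k$ alter neither $F(\yy,\cdot)$ nor the sets $I_j(\yy)\cap E$. So $\Phi$ is not injective.

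\emph{Step 2: reduction to one node.} For a singular concave kernel $K$ and $u\in(\alpha,\beta)$, let $\mu_0(u)$ and $\mu_1(u)$ be the maxima of $J+K(\cdot-u)$ on $[0,u]$ and on $[u,1]$. We claim that $\mu_1-\mu_0$ is strictly decreasing on $(\alpha,\beta)$. By Proposition \ref{prop:basic}(a) with one node, it is continuous and tends to $+\infty$ as $u\downarrow\alpha$. So it suffices to prove that it is injective. For $n=1$ this is (i), so let $n\ge2$.

Take $K_1=K$ and $K_2=\dots=K_n=L_\ve$. For $\ell\in[0,\ve]^{n-1}$ consider the node system
\[
\xx=(u,\;u+\ell_1,\;\dots,\;u+\ell_1+\dots+\ell_{n-1}).
\]
Let $\ve$ be so small that $u+n\ve<\beta$ and that $\mu_0(u),\mu_1(u)$ are attained at distance more than $n\ve$ from $u$. Then $m_0(\xx)=\mu_0(u)$ and $m_n(\xx)=\mu_1(u)$. For $1\le j\le n-1$, the continuous function $\ell\mapsto e^{m_j(\xx)}$ vanishes on the face $\ell_j=0$. By Step 1 it has a positive minimum on the face $\ell_j=\ve$. By the Poincar\'e--Miranda theorem, for every large $M$ there is $\ell$ with $m_j(\xx)=\mu_0(u)-M$ for all these $j$. Then
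\[
\Phi(\xx)=\bigl(-M,0,\dots,0,M+\mu_1(u)-\mu_0(u)\bigr).
\]
For two different values of $u$ we can use the same $\ve$ and $M$. So (i) proves the claim.

\emph{Step 3: strict concavity.} Let $a<b$ be in $E$, and put $w=(a+b)/2$ and $h=(b-a)/4$. Apply Step 2 to $K(t)=L_h(t)-M\bigl||t|-h\bigr|$, $M>0$, at the points $u=a+h<v=b-h$. We have $\mu_0(u)\ge J(a)$ and $\mu_1(v)\ge J(b)$. Both $\mu_1(u)$ and $\mu_0(v)$ are at most
\[
J_M(w):=\sup_t\bigl(J(t)-M|t-w|\bigr).
\]
Hence
\begin{equation}\label{eq:mid}
2J_M(w)\ge\mu_1(u)+\mu_0(v)>\mu_0(u)+\mu_1(v)\ge J(a)+J(b).
\end{equation}
By upper semicontinuity, $J_M(w)\to J(w)$ as $M\to\infty$. So $J$ is midpoint concave. Being upper semicontinuous, it is concave, and $E$ is an interval. Then $J$ has a supporting line at the interior point $w$ of $E$, so $J_M(w)=J(w)$ for large $M$. Now \eqref{eq:mid} gives strict concavity.
\end{proof}

\section{Examples}

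\begin{example}
Let $K(t)=\log|t|+at^2$ and $K_r=\nu_rK$ with $\nu_r>0$. Then \emph{$\Phi$ is a homeomorphism for every field if and only if $a\ge-2$.} Theorem 2.1 of \cite{FNR} covers $-2<a\le1/2$; for $a>1/2$ the kernel is not concave.

For $a\le0$ the claim follows from Theorem \ref{thm:intro}, since $K'(t)-K'(t-1)=\frac1{t(1-t)}+2a$. Let $a>0$. The determinant in \eqref{H} is $\prod_r\nu_r$ times the integral of $\det(1,K'(t_j-s_1),\dots,K'(t_j-s_n))_j$ over $\mathbf s\in\prod_r[x_r,y_r]$. So it suffices to show that this continuous integrand never vanishes.

Suppose that $R(t)=v_0+\sum_{r=1}^nv_rK'(t-s_r)$ vanishes at $t_0,\dots,t_n$, and put $V=\sum_{r=1}^nv_r$. Comparing zeros and leading coefficients gives
\[
R(t)\prod_r(t-s_r)=2aV\prod_j(t-t_j).
\]
Evaluating at $s_r$ gives $v_r=-2aV\rho_r$, where $\rho_r=-\prod_j(s_r-t_j)/\prod_{i\ne r}(s_r-s_i)$ is positive by interlacing. Summing over $r$, we get $V(1+2a\sum_r\rho_r)=0$. Hence $V=0$, and all of $v_0,\dots,v_n$ vanish.
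\end{example}

\begin{example}\label{ex:periodic}
Let $K_r(t)=\log|\sin\pi t|$ for all $r$. By Theorem \ref{thm:periodic}, $\Phi$ is a homeomorphism for $J\equiv0$. For $n=1$ we have $\Phi(y)=\operatorname{sgn}(y-\frac12)\log\sin\pi y$, so $\Phi'(\frac12)=0$ and the inverse is not locally Lipschitz. If just one of the $n$ kernels is replaced by $\log|t|$, the system is no longer flat, and $\Phi$ is a homeomorphism for every field.
\end{example}

\section{Further applications}

\subsection{Prescribed $L^p$ norms}

\begin{theorem}
Let the kernels be singular and satisfy \eqref{H}, and let $0<p<\infty$. Let $\mu$ be a finite positive Borel measure on $[0,1]$ whose support has more than $n$ points, in the weighted count. Define $Y$ and $\Phi$ as before, but with
\[
m_j(\yy)=\frac1p\log\int_{I_j(\yy)}e^{pf(\yy,t)}\,d\mu(t).
\]
Then $\Phi:Y\to\RR^n$ is a homeomorphism.
\end{theorem}

\begin{proof}
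The function $e^{pm_j(\yy)}=\int G_j(\yy,\cdot)^p\,d\mu$ is continuous. It is positive exactly when $G_j(\yy,\cdot)$ is not identically zero on the support of $\mu$. So the proofs of Proposition \ref{prop:basic}(b) and (c) apply, with this support as $E$. In Lemma \ref{lem:mv} only the last line changes; it becomes
\[
e^{pm_j(\xx)}\ge\int_{O_j}e^{pg}e^{pf(\yy,\cdot)}\,d\mu>e^{pd}e^{pm_j(\yy)}=e^{pm_j(\xx)}.
\]
Since every $\Psi_\bt$ is injective, $\Phi$ is locally injective, and the theorem follows.
\end{proof}

Take $p=1$, Lebesgue measure, and $K_r=\nu_r\log|t|$ with positive integers $\nu_r$. Then for any $\alpha_0,\dots,\alpha_n>0$ there are unique $C>0$ and $\yy\in S$ such that a polynomial $P$ with $P'(t)=C\prod_r(t-y_r)^{\nu_r}$ satisfies $|P(y_{j+1})-P(y_j)|=\alpha_j$ for $j=0,\dots,n$. Such moving node interpolation with multiplicities is due to Bojanov \cite{Bojanov}; Section 9 of \cite{FNR} leaves it outside the scope of the method used there.

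\subsection{Intertwining of maxima}

The following theorem was known for singular kernels \cite{Weighted,Fentontype}. For nonsingular kernels it was proved in \cite{Inter} when $n\le3$ and $J$ is upper semicontinuous. Section 2 of that paper conjectures it for all $n$ and asks whether semicontinuity is needed.

\begin{theorem}\label{thm:inter}
Let $K$ be a strictly concave kernel, decreasing on $(-1,0)$ and increasing on $(0,1)$. Let $K_r=\nu_rK$ with $\nu_r>0$, and let $J$ be any field. For distinct $\xx,\yy\in\tY$ there are $i,j$ with $m_i(\xx)>m_i(\yy)$ and $m_j(\xx)<m_j(\yy)$. In particular, there is at most one node system with $m_0=\dots=m_n$.
\end{theorem}

The proof uses the summation by parts behind the classical majorization inequalities. For two nodes the inequality obtained is that of \cite[Lemma 3.1]{Inter}.

\begin{proof}
By symmetry it suffices to find $j$. Put $v_r=\nu_r(y_r-x_r)$ and $V_k=\sum_{r\le k}v_r$, with $V_0=0$. Choose $j\in\{0,\dots,n\}$ minimizing $V_j$. Then $y_j\le x_j$ and $x_{j+1}\le y_{j+1}$, so $I_j(\xx)\subseteq I_j(\yy)$. We claim that $g(t)<0$ for every $t\in I_j(\xx)$ at which $f(\xx,t)$ is finite.

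In the sums below, $r$ runs only over the indices with $v_r\ne0$. Put $z_r(\theta)=(1-\theta)x_r+\theta y_r$. Then
\[
g(t)=\int_0^1\sum_rv_r\,\partial_+K(t-z_r(\theta))\,d\theta.
\]
Fix $0<\theta<1$. We have $t-z_r(\theta)\in(0,1)$ for $r\le j$, and $t-z_r(\theta)\in(-1,0)$ for $r>j$. The numbers $w_r=|\partial_+K(t-z_r(\theta))|$ are positive. They are nondecreasing in $r$ for $r\le j$ and nonincreasing for $r>j$. The integrand equals
\[
\sum_{r\le j}v_rw_r-\sum_{r>j}v_rw_r=\int_0^\infty\Bigl(\sum_{r\le j,\ w_r>\lambda}v_r-\sum_{r>j,\ w_r>\lambda}v_r\Bigr)d\lambda.
\]
The first inner sum has the form $V_j-V_k\le0$, and the second has the form $V_l-V_j\ge0$.

At least one of the two ranges $r\le j$, $r>j$ contains an index with $v_r\ne0$. For $\lambda$ slightly below the largest $w_r$ in that range, the corresponding sum involves only the indices at which this largest value is attained. By strict concavity these have the same $z_r(\theta)$. As $\xx$ and $\yy$ are ordered, they have the same $x_r$ and the same $y_r$. So their $v_r$ have one sign, and the sum is not zero. The integrand is therefore negative, which proves the claim.

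If $K$ is nonsingular, it is finite on $[-1,1]$, so $g$ is continuous on $I_j(\xx)$. Then $g\le-\ve<0$ there, and $m_j(\xx)\le m_j(\yy)-\ve$. If $K$ is singular, assume $J=J^*$ and apply the claim at a maximum point of $F(\xx,\cdot)$ on $I_j(\xx)$.
\end{proof}

For upper semicontinuous $J$, a node system with $m_0=\dots=m_n$ exists by \cite{Fentontype} (see \cite[Theorem 2.3]{Inter}). So Theorem \ref{thm:inter} settles the conjecture in full.

\end{document}
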